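# A short proof that the period-2 interacting Fock algebra is a II₁ factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crismale, Lu and Ricard proved that the position operators on the interacting Fock space with weights $\alpha,\beta,\alpha,\beta,\dots$ generate a type II₁ factor. We give a one-page proof. It rests on a single identity intertwining these operators with the position operators for the weights $\beta,\alpha,\beta,\alpha,\dots$. The identity gives both the trace and the triviality of the centre. We also prove a converse: for every other bounded sequence of positive weights, the position operators generate all bounded operators.

## 1. The theorem and its background

Let $\mathcal H$ be a Hilbert space with orthonormal basis $(v_i)_{i\ge1}$, and let $(\omega_n)_{n\ge1}$ be a bounded sequence of strictly positive numbers. The one-mode type interacting Fock space is $\mathcal F=\bigoplus_{n\ge0}\mathcal H^{\otimes n}$, with the inner product of the $n$-th summand multiplied by $\lambda_n=\omega_1\cdots\omega_n$. The *position operator* $s_i$ is the sum of the creation operator $f\mapsto v_i\otimes f$ and its adjoint. Put $\mathcal S=\{s_i:i\ge1\}''$.

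The vectors $e_w=\lambda_n^{-1/2}v_{i_1}\otimes\dots\otimes v_{i_n}$, indexed by words $w=i_1\cdots i_n$, form an orthonormal basis. The vacuum is $\Omega=e_\emptyset$. We use this basis to identify $\mathcal F$ with the $\ell^2$-space of words, whatever the weights. Then

$$
s_i=\ell_iD+D\ell_i^*,\qquad\text{where}\quad \ell_ie_w=e_{iw},\quad De_w=\sqrt{\omega_{|w|+1}}\;e_w .
$$

The *period-2* case is $\omega_{2n-1}=\alpha$, $\omega_{2n}=\beta$. In this case we write $\tilde D$, $\tilde s_i$, $\tilde{\mathcal S}$ for the objects obtained by exchanging $\alpha$ and $\beta$.

**Theorem 1.** *In the period-2 case, for all $\alpha,\beta>0$, the algebra $\mathcal S$ is a factor of type II₁. There is a normal $*$-isomorphism $\theta:\mathcal S\to\tilde{\mathcal S}$ with $\theta(s_i)=\tilde s_i$, and the unique tracial state of $\mathcal S$ is*

$$
\tau(x)=\frac{\beta\,\langle x\Omega,\Omega\rangle+\alpha\,\langle\theta(x)\Omega,\Omega\rangle}{\alpha+\beta}.
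$$

### Previous work

The case $\alpha=\beta$ is Voiculescu's free semicircular system [11]. For $\alpha\ne\beta$, the fact that $\mathcal S$ is a II₁ factor is the main theorem of Crismale, Lu and Ricard [3, Theorem 5.12]. Their description of the trace is recovered in Section 3.

Their proof treats the even and odd corners of $\mathcal S$ separately. It develops a calculus of Wick words and uses it to show that the vacuum is the unique normal trace of the even corner. The step they single out as the most difficult is the construction of a normal trace on the odd corner [3, Lemmas 5.7–5.10 and Proposition 5.11]. It uses the kernels of the $s_i$, an invertibility estimate for $\sum_{i\le n}s_i^2$, and an inductive construction of partial isometries, with different arguments for $\alpha<\beta$ and $\alpha>\beta$. A further Wick computation glues the two traces together.

There is another route, not taken in [3]. The operators $s_i\oplus\tilde s_i$ form a $\mathbb C^2$-valued semicircular system in the sense of Shlyakhtenko [9]. It is the system attached, as in [1, 4, 6], to a weighted graph with two vertices joined by infinitely many edges. The trace on such algebras is well known; see also [7, §3]. Hartglass [5, Theorem 3.4] determined the algebras of finite graphs, and Theorem 1 can be deduced from his result by passing to an increasing union. That route gives finer information, but it depends on the structure theory of amalgamated free products and interpolated free group factors.

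### What is new

The main contribution is the proof in Section 2. We work with $s_i\oplus\tilde s_i$, for which the trace is a vector state and so is automatically normal. The intertwining identity (3) shows that this state is tracial and that the algebra is a factor. Since a factor has no nontrivial weak\*-closed ideals, the second summand can then be dropped. The problem of the odd corner never arises.

The proof uses no Wick words, spectral analysis, polar decompositions, norm estimates or free probability. It needs no case distinction, and it includes $\alpha=\beta$.

Two devices are borrowed. Commuting right operators are the classical way to obtain the trace of a semicircular system [11, 9]. Sending the index of a generator to infinity is a standard way to prove factoriality, used in other forms in [2] and [3].

The only outside results used in the proof are two textbook facts [10]:

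* **(F1)** A unital normal representation of a factor is an isomorphism onto a von Neumann algebra.
* **(F2)** An infinite-dimensional factor with a normal tracial state is of type II₁. That state is faithful and is its only tracial state.

Section 4 proves the converse stated in the abstract, which I have not seen in this generality.

## 2. Proof of Theorem 1

Put $a=\sqrt\alpha$ and $b=\sqrt\beta$. Let $P$ and $Q$ be the projections onto the spans of the words of even and odd length, and let $E$ be the projection onto $\mathbb C\Omega$. Thus

$$
D=aP+bQ,\qquad \tilde D=bP+aQ .
$$

Define $r_je_w=e_{wj}$. Evaluating on basis vectors gives

$$
[\ell_i,r_j]=[\ell_i^*,r_j^*]=0,\qquad [\ell_i^*,r_j]=-[\ell_i,r_j^*]=\delta_{ij}E. \tag{1}
$$

The vector $s_{i_1}\cdots s_{i_n}\Omega$ is a nonzero multiple of $e_{i_1\cdots i_n}$ plus a combination of shorter words. The same holds for the $\tilde s_i$. By induction on length,

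$$
\Omega\text{ is cyclic for }\mathcal S\text{ and for }\tilde{\mathcal S}. \tag{2}
$$

**Step 1: the intertwining identity.** Put $t_j=a\,r_j+b\,r_j^*$. We claim that

$$
\tilde s_i\,t_j=t_j\,s_i\qquad\text{for all } i,j. \tag{3}
$$

The operators $\ell_i^*$ and $t_j$ reverse parity, so moving $D$ or $\tilde D$ past one of them exchanges $D$ and $\tilde D$. In particular $s_i=\ell_iD+\ell_i^*\tilde D$ and $\tilde s_i=\ell_i\tilde D+\ell_i^*D$. By (1),

$$
\tilde s_it_j-t_js_i=[\ell_i,t_j]\,D+[\ell_i^*,t_j]\,\tilde D=\delta_{ij}\,(-b\,ED+a\,E\tilde D)=0,
$$

because $ED=aE$ and $E\tilde D=bE$.

**Step 2: the trace.** On $\mathcal F\oplus\mathcal F$ define

$$
S_i=\begin{pmatrix}s_i&0\\0&\tilde s_i\end{pmatrix},\qquad
R_j=\begin{pmatrix}0&t_j^*\\t_j&0\end{pmatrix},\qquad
\xi=\begin{pmatrix}b\,\Omega\\a\,\Omega\end{pmatrix},
$$

and let $M=\{S_i:i\ge1\}''$. Every element of $M$ is block diagonal. By (3) and its adjoint, the self-adjoint operators $R_j$ commute with $M$. Also $S_j\xi=R_j\xi$, since both equal $ab\,(e_j,e_j)$. Hence, for $y\in M$,

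$$
\langle S_jy\xi,\xi\rangle=\langle y\xi,R_j\xi\rangle=\langle yR_j\xi,\xi\rangle=\langle yS_j\xi,\xi\rangle .
$$

Iterating gives $\langle uy\xi,\xi\rangle=\langle yu\xi,\xi\rangle$ for every polynomial $u$ in the $S_j$. By weak continuity this holds for every $u\in M$. So $y\mapsto\langle y\xi,\xi\rangle/(\alpha+\beta)$ is a normal tracial state on $M$.

**Step 3: the centre.** Let $z=z_1\oplus z_2$ be central in $M$. Then

$$
S_jz\xi=zS_j\xi=zR_j\xi=R_jz\xi .
$$

The first coordinate of this equation is

$$
b\,s_jz_1\Omega=a\,t_j^*z_2\Omega. \tag{4}
$$

The $\ell_j$ are isometries with orthogonal ranges, so $\ell_j^*\to0$ strongly as $j\to\infty$. Using (1), we get the strong limits

$$
\ell_j^*s_j=D+\ell_j^*D\ell_j^*\longrightarrow D,\qquad
\ell_j^*t_j^*=bE+t_j^*\ell_j^*\longrightarrow bE .
$$

Apply $\ell_j^*$ to (4) and let $j\to\infty$. This gives $Dz_1\Omega=aEz_2\Omega$, that is,

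$$
z_1\Omega=Ez_2\Omega .
$$

The second coordinate is the same equation with $a,b$ exchanged and $z_1,z_2$ exchanged. It gives $z_2\Omega=Ez_1\Omega$. Therefore $z_1\Omega=z_2\Omega=c\,\Omega$ for some scalar $c$. Since $z_1$ commutes with $\mathcal S$ and $z_2$ commutes with $\tilde{\mathcal S}$, (2) yields $z=c1$. So $M$ is a factor.

**Step 4: restriction.** Restriction to the first summand is a unital normal representation of $M$ sending $S_i$ to $s_i$. By (F1) it is an isomorphism $M\cong\mathcal S$. Likewise, restriction to the second summand gives $M\cong\tilde{\mathcal S}$. Thus

$$
M=\{x\oplus\theta(x):x\in\mathcal S\}
$$

for a normal $*$-isomorphism $\theta$ with $\theta(s_i)=\tilde s_i$, and the trace of Step 2 becomes $\tau$. By (2), $\mathcal S$ is infinite-dimensional. Now (F2) completes the proof. ∎

## 3. The two corners and the vacuum law

The statements about the two corners, which are the intermediate steps in [3], follow from Theorem 1.

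Let $Ne_w=|w|e_w$. For arbitrary weights and any bounded function $h$ on $\{0,1,2,\dots\}$,

$$
s_j\,h(N)\,s_j\longrightarrow D^2h(N+1)\quad\text{weakly as }j\to\infty. \tag{5}
$$

Indeed, $s_j-\ell_jD\to0$ strongly, and $\ell_j^*h(N)\ell_j=h(N+1)$. In the period-2 case $D^2=\lim_j s_j^2$ is invertible, so it makes no difference whether the identity is included among the generators of $\mathcal S$.

**Corollary 2.** *In the period-2 case with $\alpha\neq\beta$, the projections $P$ and $Q$ belong to $\mathcal S$. The formulas*

$$
\tau_\Omega(x)=\langle x\Omega,\Omega\rangle,\qquad \tau_o(x)=\lim_{j\to\infty}\langle xe_j,e_j\rangle
$$

*define normal states on $\mathcal S$, and*

$$
\tau(x)=\frac{\beta\,\tau_\Omega(PxP)+\alpha\,\tau_o(QxQ)}{\alpha+\beta}. \tag{6}
$$

*The corners $P\mathcal SP$ and $Q\mathcal SQ$ are II₁ factors with unique tracial states $\tau_\Omega$ and $\tau_o$, respectively. The vacuum is cyclic and separating for $P\mathcal SP$ on $P\mathcal F$.*

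*Proof.* By (5), $s_j^2\to\alpha P+\beta Q$ and $\tilde s_j^2\to\beta P+\alpha Q$ weakly. Hence $P,Q\in\mathcal S$ and $\theta(Q)=P$.

Since $R_j$ commutes with $M$, we have $t_jx=\theta(x)t_j$ for all $x\in\mathcal S$. Also $t_j^*\Omega=be_j$ and $t_je_j=b\Omega+ae_{jj}$. Therefore

$$
b\,\langle xe_j,e_j\rangle=\langle t_jxe_j,\Omega\rangle=\langle\theta(x)(b\Omega+ae_{jj}),\Omega\rangle\longrightarrow b\,\langle\theta(x)\Omega,\Omega\rangle .
$$

So $\tau_o(x)=\langle\theta(x)\Omega,\Omega\rangle$. This is a normal state with $\tau_o(x)=\tau_o(QxQ)$, and (6) follows from Theorem 1.

A nonzero corner of a II₁ factor is a II₁ factor, whose trace is the normalized restriction of the original trace. The vacuum is cyclic for $P\mathcal SP$ by (2), and separating because $\tau$ is faithful. ∎

In [3], the state $\tau_o$ is specified by its vanishing on the nonconstant Wick words of the odd corner. These are sums of nonempty normally ordered products of creation and annihilation operators, multiplied by $Q$. For large $j$, each such product either kills $e_j$ or increases its length. Hence our $\tau_o$ is the state of [3], and (6) is the trace formula given there.

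For completeness, we also derive the other result announced in the abstract of [3]. The argument is the classical one for periodic Jacobi matrices. An equivalent Fock model appears in [1, §§2 and 4].

**Proposition 3** ([3, Theorem 6.3]). *In the period-2 case, the vacuum law of $s_j^2$ is the Marchenko–Pastur law with rate $\alpha/\beta$ and jump size $\beta$.*

*Proof.* On the invariant subspace spanned by $\Omega,e_j,e_{jj},\dots$, the operator $s_j$ is the Jacobi matrix with zero diagonal and off-diagonal entries $a,b,a,b,\dots$. Deleting the first row and column gives the matrix of $\tilde s_j$. By the Schur complement formula, the vacuum Cauchy transforms $G$ and $\tilde G$ of $s_j$ and $\tilde s_j$ satisfy

$$
G(z)=\frac1{z-\alpha\tilde G(z)},\qquad \tilde G(z)=\frac1{z-\beta G(z)} .
$$

Odd moments vanish, so $G(z)=z\,g(z^2)$, where $g$ is the Cauchy transform of the law of $s_j^2$. Eliminating $\tilde G$ gives

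$$
\beta u\,g(u)^2-(u+\beta-\alpha)\,g(u)+1=0 .
$$

The solution with $g(u)\sim1/u$ at infinity is

$$
g(u)=\frac{u+\beta-\alpha-\sqrt{(u-\alpha-\beta)^2-4\alpha\beta}}{2\beta u}.
$$

This is the Cauchy transform of the stated law [8, Lecture 12]. ∎

## 4. Period 2 is necessary

This section is not needed for Theorem 1. For the weights $1,t,t,\dots$ with $t\ne1$, Wysoczański [12] showed that $\mathcal S$ is a factor of type $\mathrm I_\infty$. The same happens for all weights not covered by Theorem 1.

**Theorem 4.** *Let $(\omega_n)$ be bounded and strictly positive. If $\omega_{n+2}\ne\omega_n$ for some $n$, then $\mathcal S=B(\mathcal F)$.*

*Proof.* The proof of (2) applies to any positive weights, so $\Omega$ is cyclic. It suffices to show that $E\in\mathcal S$. Indeed, every operator commuting with $\mathcal S$ then has $\Omega$ as an eigenvector, and is therefore scalar.

By (5), $D^2=\omega_{N+1}\in\mathcal S$. If $h(N)\in\mathcal S$, then (5) also gives $D^2h(N+1)\in\mathcal S$. Multiply by $(D^2+\varepsilon)^{-1}$ and take the strong limit as $\varepsilon\downarrow0$. This shows that

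$$
h(N)\in\mathcal S\ \Longrightarrow\ h(N+1)\in\mathcal S. \tag{7}
$$

In particular, $\omega_{N+k}\in\mathcal S$ for all $k\ge1$. Let

$$
X=\{n\ge0:\ \omega_{n+k}=\omega_k\text{ for all }k\ge1\}.
$$

The projection $1_X(N)$ is the infimum of the spectral projections $1_{\{\omega_k\}}(\omega_{N+k})$, so it belongs to $\mathcal S$. If $X=\{0\}$, this projection is $E$ and we are done.

Otherwise the weights are periodic, and $X$ consists of the multiples of the least period $m$. By hypothesis, $m\ge3$. For $k\in\mathbb Z/m\mathbb Z$, let $p_k$ be the projection onto the span of the words of length congruent to $k$. Then $p_0=1_X(N)$, so every $p_k$ lies in $\mathcal S$ by (7). Since $k+1\not\equiv k-1\pmod m$,

$$
\ell_iD=\sum_{k\in\mathbb Z/m\mathbb Z}p_{k+1}\,s_i\,p_k\in\mathcal S .
$$

By periodicity, $D$ is invertible in $\mathcal S$. Hence $\ell_i\in\mathcal S$ for all $i$, and $E=1-\sum_i\ell_i\ell_i^*\in\mathcal S$. ∎
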